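\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The Ore and Thompson problems for purely infinite simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

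\begin{abstract}
Which units of a purely infinite simple ring are single commutators? We show that, scalars apart, $K_1$ is the only obstruction. For purely infinite simple $C^*$-algebras we prove that every unitary connected to the identity is a commutator of two such unitaries and a product of four symmetries. In both settings the associated projective group is the square of a conjugacy class.
\end{abstract}

\maketitle

\section{Introduction}

Having shown that every element of a simple alternating group is a commutator, Ore \cite{Ore} suggested in 1951 that the same might hold in every non-abelian finite simple group. This is now a theorem \cite{EG,LOST}. Thompson made the stronger conjecture that each such group is the square of a conjugacy class. In this paper we settle both problems for the groups attached to purely infinite simple algebras.

A non-zero unital ring $R$ is \textbf{purely infinite simple} if it is not a division ring and for each $x\neq0$ there are $a,b\in R$ with $axb=1$. Examples are the Cuntz algebras $\cO_n$, all unital Kirchberg algebras, and the Leavitt algebras $L_k(1,n)$ over any field $k$. Two groups concern us. The first is
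\[
G(R)=\ker\bigl(R^\times\to K_1(R)\bigr),
\]
which Ara, Goodearl and Pardo \cite{AGP} identified with the commutator subgroup of $R^\times$. The second, for a purely infinite simple $C^*$-algebra $A$, is the identity component $\U_0(A)$ of the unitary group. De la Harpe and Skandalis \cite{HS1,HS2} proved that it is perfect, and simple modulo its centre $\T$. So the elements of both groups are products of commutators, and our question is: \emph{does one commutator suffice?}

The question has a long history in operator theory. Halmos and Kakutani \cite{HK} wrote each unitary operator on an infinite-dimensional Hilbert space as a product of four \textbf{symmetries}, i.e.\ self-adjoint unitaries. Fillmore \cite{Fil} extended this to properly infinite von Neumann algebras, and Brown and Pearcy \cite{BP} studied commutators of invertible operators. These works use infinite direct sums of operators, which are not available in a Cuntz or Leavitt algebra.

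For $C^*$-algebras there are theorems on generation and bounded generation; see Leen \cite{Leen}, Chand--Robert \cite{CR} and, in the stably finite case, Ng--Robert \cite{NR}. Schneider \cite{Sch} recently proved that all words have finite width in the unit group of a purely infinite, regular, right self-injective ring. The additive problem was solved by Cui and Ma \cite{CM}: each non-scalar element of a purely infinite simple $C^*$-algebra has the form $ab-ba$.

Our main results are Theorems \ref{thm:unitary} and \ref{thm:ring}. For unitary groups they give the following.

\begin{theorem}\label{thm:intro1}
Let $A$ be a unital purely infinite simple $C^*$-algebra. Then

(1) every element of $\U_0(A)$ is a single commutator in $\U_0(A)$,

(2) every element of $\U_0(A)$ is a product of four symmetries, and four is optimal, and

(3) the simple group $\U_0(A)/\T$ is the square of a conjugacy class.
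\end{theorem}

The algebraic counterpart needs no topology, no regularity and no assumption on the centre, which may be a finite field.

\begin{theorem}\label{thm:intro2}
Let $R$ be a purely infinite simple ring with centre $k$. Then

(1) every element of $G(R)$ outside $k$ is a single commutator in $G(R)$, and

(2) the group $G(R)/(G(R)\cap k)$ is the square of a conjugacy class.
\end{theorem}

As far as we know, these statements are new already for $\cO_2$ and $L_k(1,2)$. Scalars must be excluded in Theorem \ref{thm:intro2}(1); see Corollary \ref{cor:GL}.

The two proofs are independent. In the unitary case we show that an approximate solution of $u=xy$, with $x$ and $y$ in given conjugacy classes, can be deformed to an exact one near a pair that leaves no state invariant. This parallels the fact that the relation of a surface group defines a submersion at representations with smallest possible centralizer (Goldman \cite{Gol}). A ping-pong construction gives such a pair for every non-scalar $u$, and Dadarlat's uniqueness theorem \cite{Dad} supplies the approximate solutions.

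In the algebraic case we use Gauss decompositions with prescribed diagonal, a method developed for matrix groups by Sourour \cite{Sou}, Vaserstein--Wheland \cite{VW} and Ellers--Gordeev \cite{EG}. Over a non-commutative ring, elimination leaves one diagonal entry uncontrolled. We remove this entry by transferring it into a companion matrix.

In Section \ref{sec:words} we deduce that, modulo scalars, both groups also have the Waring property proved for large finite simple groups by Larsen, Shalev and Tiep \cite{LST}.

\section{Basic background on purely infinite simple algebras}

\subsection{Rings}

Let $R$ be a purely infinite simple ring. Its centre $k$ is a field, whose elements we call \textbf{scalars}. By a \textbf{module} we mean a finitely generated projective right $R$-module. We use the following facts from \cite[\S\S1--2]{AGP}.
\begin{itemize}
\item Every module is isomorphic to a direct summand of every non-zero module.
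\item The isomorphism classes of non-zero modules correspond bijectively to the elements of $K_0(R)$.
\end{itemize}
Fix a non-zero module $E$ of class $0$. Then $P\oplus E\cong P$ for all $P\neq0$. In particular $E^j\cong E$ for all $j\geq1$.

An automorphism $g$ of a module has a class $[g]\in K_1(R)$. This class is additive for products and direct sums, and it vanishes on block unitriangular matrices. If $N\neq0$, then $\Aut(N)\to K_1(R)$ is onto, since each $R^j$ is a summand of $N$. We identify $R^\times$ with $\Aut(R)$.

\begin{lemma}\label{lem:basic}
(1) If $\phi\colon P\to Q$ is a non-zero map of modules, there are $\alpha\colon E\to P$ and $\beta\colon Q\to E$ with $\beta\phi\alpha=1_E$.

(2) If $x\in\End(P)$ is not a scalar, then $(1-e)xe\neq0$ for some idempotent $e\in\End(P)$.
\end{lemma}

\begin{proof}
(1) Some composite $R\to P\to Q\to R$ is non-zero. Hence $1_R$ factors through $\phi$. So does $1_E$, because $E$ is a summand of $R$.

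(2) The ring $\Lambda=\End(P)$ is Morita equivalent to $R$, so it is simple with centre $k$. If no such $e$ exists, then $x$ commutes with all idempotents. Choose an idempotent $e\neq0,1$. Since $e+y$ is idempotent for $y$ in $e\Lambda(1-e)$ or in $(1-e)\Lambda e$, the element $x$ commutes with both of these sets. They generate $\Lambda$ by simplicity, so $x\in k$.
\end{proof}

\subsection{$C^*$-algebras}

Let $A$ be a unital purely infinite simple $C^*$-algebra. For a unitary $v$ we write $[v]$ for its class in the topological group $K_1(A)$, and $C(v)$ for its orbit under conjugation by $\U_0(A)$. The following facts are due to Cuntz \cite{Cun}.
\begin{itemize}
\item Each non-zero hereditary subalgebra contains a non-zero projection.
\item Each projection is equivalent to a proper subprojection of any non-zero projection, and non-zero projections with the same $K_0$-class are equivalent.
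\item $\U(A)/\U_0(A)\cong K_1(A)$. For any projection $q\neq0$, each class is represented by a unitary $c+(1-q)$ with $c\in\U(qAq)$.
\end{itemize}

\begin{proposition}\label{prop:approx}
Let $v,x\in A$ be unitaries with spectrum $\T$ and $[v]=[x]$. Then $x$ lies in the norm closure of $C(v)$.
\end{proposition}

\begin{proof}
Dadarlat \cite[Theorem 1.7]{Dad} proved that, for a compact metric space $X$, two unital injective $*$-homomorphisms $C(X)\to A$ with the same class in $KL(C(X),A)$ are approximately unitarily equivalent. For $X=\T$ the class is determined by the $K_1$-class of the image of the coordinate function. So for $\epsilon>0$ there is $w\in\U(A)$ with $\|wvw^*-x\|<\epsilon$.

It remains to move $w$ into $\U_0(A)$. Take a non-zero continuous function $f\geq0$ on $\T$ supported within $\epsilon$ of $1$, and a projection $q\neq0$ in the hereditary subalgebra generated by $f(v)$. Then $(v-1)q$ and $q(v-1)$ have norm at most $\epsilon$. Choose a unitary $c$ with $c-1\in qAq$ and $[c]=-[w]$. We have $\|vc-cv\|\leq4\epsilon$, so $wc\in\U_0(A)$ conjugates $v$ to within $5\epsilon$ of $x$.
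\end{proof}

\section{Products of conjugacy classes -- main results}

We can now state our results in full. Their proofs rest on the analysis of factorizations in Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:III}.

\begin{theorem}\label{thm:unitary}
Let $A$ be a unital purely infinite simple $C^*$-algebra.

(1) If $v_1,v_2$ are any unitaries with spectrum $\T$, then $C(v_1)C(v_2)$ contains every non-scalar unitary $u$ with $[u]=[v_1]+[v_2]$.

(2) The group $\U_0(A)/\T$ is the square of a conjugacy class.

(3) Every element of $\U_0(A)$ is a commutator of two elements of $\U_0(A)$.

(4) Every element of $\U_0(A)$ is a product of four symmetries, and three do not suffice.
\end{theorem}

\begin{theorem}\label{thm:ring}
Let $R$ be a purely infinite simple ring. There is a conjugacy class $C=C^{-1}$ of $G(R)$, consisting of elements of finite order, such that every non-scalar $g\in G(R)$

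(1) is a product of two unipotent elements,

(2) lies in $C^2$,

(3) is a commutator of two elements of $G(R)$, and

(4) is a product of four involutions of $R$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:unitary} and \ref{thm:ring}]
If $C=C^{-1}$ is a conjugacy class of a group, then $1\in C^2$, and each element of $C^2$ has the form $a\cdot ba^{-1}b^{-1}$. So Theorem \ref{thm:ring} follows from Theorem \ref{thm:gauss} and Proposition \ref{prop:class}.

Part (1) of Theorem \ref{thm:unitary} is proved in Section \ref{subs:tallyI}. For the other parts, choose two orthogonal equivalent non-zero projections. They give a corner of $A$ isomorphic to $M_2(qAq)$. By Proposition \ref{prop:pingpong}, applied to $qAq$, there is a unitary $z\in qAq$ with spectrum $\T$. Then
\[
v=\Bigl(\sm{0}{z}{z^*}{0}\oplus1\Bigr)\Bigl(\sm{0}{1}{1}{0}\oplus1\Bigr)=z\oplus z^*\oplus1
\]
has spectrum $\T$ and is a product of two symmetries. Symmetries lie in $\U_0(A)$, and either factor conjugates $v$ to $v^{-1}$. Thus $C(v)=C(v)^{-1}$, and by (1) the set $C(v)^2$ contains all non-scalar elements of $\U_0(A)$. This proves (2), and gives the factorizations in (3) and (4) for non-scalars. Scalars, and the optimality in (4), are treated in Proposition \ref{prop:scalars}.
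\end{proof}

\begin{corollary}\label{cor:GL}
Let $A$ be a unital purely infinite simple $C^*$-algebra. An invertible element of $A$ is a commutator of invertible elements if and only if it lies in the identity component $\GL_0(A)$ and is not a scalar of modulus different from $1$.
\end{corollary}

\begin{proof}
Commutators lie in $\GL_0(A)$, since the group of components is abelian. If $aba^{-1}=\lambda b$ with $b$ invertible, then comparing spectral radii gives $|\lambda|=1$. Conversely, $\GL_0(A)$ is perfect \cite{HS1}, and hence contained in $G(A)$. Theorem \ref{thm:ring} now covers the non-scalars, and Theorem \ref{thm:unitary} covers $\T$.
\end{proof}

\section{Analysis of factorizations I: non-scalar unitaries}\label{sec:I}

\subsection{Deforming approximate solutions}

Write $\Ad x$ for the map $a\mapsto xax^*$, and $A_{sa}$ for the self-adjoint part of $A$.

\begin{definition}
A pair $(x,y)$ of unitaries is \textbf{regular} if no state of $A$ is invariant under both $\Ad x$ and $\Ad y$.
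\end{definition}

The next lemma is related to Pop's theorem \cite{Pop} on sums of additive commutators in algebras without traces.

\begin{lemma}\label{lem:onto}
If $(x,y)$ is regular, then the map
\[
A_{sa}\oplus A_{sa}\to A_{sa},\qquad (h,l)\mapsto(h-xhx^*)+(l-yly^*)
\]
is surjective.
\end{lemma}

\begin{proof}
Otherwise its adjoint is not bounded below. So there are hermitian functionals $\phi_n$ of norm one with $\|\phi_n\circ\Ad x-\phi_n\|\to0$ and $\|\phi_n\circ\Ad y-\phi_n\|\to0$. For a free ultrafilter $\omega$, define a functional on $\ell^\infty(A)$ by
\[
\phi\bigl((a_n)\bigr)=\lim_\omega\phi_n(a_n).
\]
It is hermitian, has norm one, and is invariant under conjugation by the constant sequences $x$ and $y$. By uniqueness of the Jordan decomposition, its positive and negative parts are invariant as well. One of them is non-zero at $1$. Restricting that one to the constant sequences and normalizing gives an invariant state of $A$, a contradiction.
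\end{proof}

\begin{proposition}\label{prop:newton}
Let $(x,y)$ be regular. There is $\eta>0$ such that, for all unitaries $x',y'$ with $\|x'-x\|<\eta$ and $\|y'-y\|<\eta$, we have $xy\in C(x')C(y')$.
\end{proposition}

\begin{proof}
For $(x',y')$ near $(x,y)$ and $\xi=(h,l)\in A_{sa}\oplus A_{sa}$ near $0$, put
\[
F_{x',y'}(\xi)=-i\log\bigl(e^{ih}x'e^{-ih}\,e^{il}y'e^{-il}\,(xy)^*\bigr)\in A_{sa}.
\]
We must find a zero of $F=F_{x',y'}$. Both $F$ and its derivative $DF$ in $\xi$ are jointly continuous in $(x',y',\xi)$. At $(x,y,0)$ the value is $0$ and the derivative is
\[
T(h,l)=(h-xhx^*)+x(l-yly^*)x^*.
\]
The pair $(x,xyx^*)$ is regular, so $T$ is surjective by Lemma \ref{lem:onto}. Choose $M$ such that every $t\in A_{sa}$ has a preimage under $T$ of norm at most $M\|t\|$. Then choose $r,\eta>0$ so that, for all $x',y'$ as in the statement,
\[
\|DF(\xi)-T\|\leq\frac1{2M}\quad\text{for }\|\xi\|\leq r,
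\qquad\text{and}\qquad \|F(0)\|\leq\frac r{2M}.
\]

We now use the iteration of Graves \cite{Gra}. Put $\xi_0=0$ and $\xi_{n+1}=\xi_n-\zeta_n$, where $T\zeta_n=F(\xi_n)$ and $\|\zeta_n\|\leq M\|F(\xi_n)\|$. Inside the ball of radius $r$, the mean value inequality gives
\[
\|F(\xi_{n+1})\|\leq\frac{\|\zeta_n\|}{2M}\leq\frac12\|F(\xi_n)\|.
\]
By induction $\|\zeta_n\|\leq2^{-n-1}r$. Thus the sequence stays in the ball and converges to a zero of $F$.
\end{proof}

\subsection{Constructing regular pairs}

Fix a non-scalar unitary $u\in A$.

\begin{lemma}\label{lem:half}
There is a projection $p\neq0$ such that $\phi(p)\leq1/2$ for every $\Ad u$-invariant state $\phi$.
\end{lemma}

\begin{proof}
The spectrum of $u$ has at least two points. Choose continuous functions $f_1,f_2\colon\T\to[0,1]$ with $f_1f_2=0$, each equal to $1$ near some point of the spectrum. There are non-zero projections $p_i$ with $f_i(u)p_i=p_i$, and they are orthogonal. After shrinking $p_2$, there is $t$ with $t^*t=p_1$ and $tt^*=p_2$. Put
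\[
p=\tfrac12(p_1+p_2+t+t^*).
\]
An invariant state satisfies $\phi(f(u)a)=\phi(af(u))$ for all $f\in C(\T)$ and $a\in A$. Hence $\phi(t)=\phi(f_2(u)tf_1(u))=0$, and $\phi(p)=\frac12\phi(p_1+p_2)\leq\frac12$.
\end{proof}

\begin{lemma}\label{lem:corner}
For every projection $p\neq0$ there are non-zero projections $e,q\leq p$ with $eq=0$ and $euq=0$.
\end{lemma}

\begin{proof}
Write $p=e_0+q_0$ with $e_0,q_0$ non-zero projections, and put $c=e_0uq_0$. If $c=0$ we are done. Otherwise take $0<\epsilon<\|c\|^2$ and a non-zero projection $q_1$ in the hereditary subalgebra generated by $(c^*c-\epsilon)_+$. Then $q_1\leq q_0$ and $q_1c^*cq_1\geq\epsilon q_1$.

Let $q$ be a non-zero proper subprojection of $q_1$. The range projection of $cq$ is
\[
e_1=cq(qc^*cq)^{-1}qc^*\in A,
\]
with the inverse taken in $qAq$, and $e_1\leq e_0$. Represent $A$ faithfully on a Hilbert space $\mathcal H$. Since $c$ is injective on $q_1\mathcal H$, we have $e_1\mathcal H=cq\mathcal H\subsetneq cq_1\mathcal H\subseteq e_0\mathcal H$. So $e=e_0-e_1$ is non-zero, and $euq=ecq=0$.
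\end{proof}

\begin{proposition}\label{prop:pingpong}
For every $\gamma\in K_1(A)$ there is a regular pair $(x,y)$ with $xy=u$ and $[x]=\gamma$, such that $x$ and $y$ both have spectrum $\T$.
\end{proposition}

\begin{proof}
Take $p,e,q$ from Lemmas \ref{lem:half} and \ref{lem:corner}, and put $r=1-p$. Choose a proper subprojection $e'$ of $e$ equivalent to $r+e$, and a proper subprojection $q'$ of $q$ equivalent to $uqu^*$. The projections $r+e$ and $q'$ are orthogonal, and so are $e'$ and $uqu^*$. The complements
\[
d=1-(r+e)-q'\geq q-q'\qquad\text{and}\qquad 1-e'-uqu^*\geq e-e'
\]
are non-zero and have the same $K_0$-class, so they are equivalent. Adding the three partial isometries gives a unitary $x$ with
\begin{equation}\label{eq:pingpong}
x(r+e)x^*=e',\qquad xq'x^*=uqu^*.
\end{equation}
These relations persist if $x$ is multiplied on the right by $c+(1-d)$ with $c\in\U(dAd)$. So we may assume that $[x]=\gamma$. Put $y=x^*u$. Then $yqy^*=q'$.

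Each of $x$ and $y$ conjugates some projection onto a proper subprojection of itself. Any unitary $w$ with this property has spectrum $\T$. Indeed, if $wfw^*\lneq f$, then the projections $w^j(f-wfw^*)w^{-j}$, $j\in\Z$, are non-zero and mutually orthogonal. So in a faithful representation $w$ has the bilateral shift as a direct summand.

Finally, suppose that a state $\phi$ is invariant under $\Ad x$ and $\Ad y$. By \eqref{eq:pingpong},
\[
\phi(r)+\phi(e)=\phi(e')\leq\phi(e),
\]
so $\phi(r)=0$ and $\phi(p)=1$. But $\phi$ is also invariant under $\Ad u$, which contradicts Lemma \ref{lem:half}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unitary}(1)}\label{subs:tallyI}

Apply Proposition \ref{prop:pingpong} with $\gamma=[v_1]$. Then $[y]=[u]-[v_1]=[v_2]$. By Proposition \ref{prop:approx} there are $x'\in C(v_1)$ and $y'\in C(v_2)$ arbitrarily close to $x$ and $y$. Proposition \ref{prop:newton} gives $u=xy\in C(v_1)C(v_2)$. \qed

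\section{Analysis of factorizations II: non-scalar units}\label{sec:II}

In this section $R$ is any purely infinite simple ring.

\subsection{Generalities}

\begin{definition}
Let $g\in\Aut(P)$ and $a_i\in\Aut(P_i)$. We say that $g$ \textbf{has pivots} $(a_1,\dots,a_n)$ if, under some isomorphism $P\cong P_1\oplus\dots\oplus P_n$,
\[
g=L\,\diag(a_1,\dots,a_n)\,U
\]
with $L$ lower and $U$ upper block unitriangular.
\end{definition}

In this case $[g]=\sum[a_i]$. We use three rules, the last two for $P=P_1\oplus P_2$.
\begin{enumerate}
\item[(G1)] If a pivot $a_i$ itself has pivots $(b_1,\dots,b_s)$, then $a_i$ may be replaced by this list.
\item[(G2)] If $g_{11}$ is invertible, then $g$ has pivots $(g_{11},\,g_{22}-g_{21}g_{11}^{-1}g_{12})$.
\item[(G3)] If $b=(g^{-1})_{22}$ is invertible, then $g_{11}$ is invertible and $g$ has pivots $(g_{11},b^{-1})$.
\end{enumerate}
Rule (G1) follows by refining the decomposition, and (G2) is Gaussian elimination. For (G3), eliminate from the bottom to get $g^{-1}=U\diag(c,b)L$, and then invert.

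\begin{lemma}\label{lem:vectors}
Let $g\in\Aut(P)$ be non-scalar.

(1) There is $v\colon E\to P$ such that $(v,gv)\colon E^2\to P$ is split injective.

(2) There are $v\colon E\to P$, $w\colon P\to E$ and $\kappa\in k^\times$ with
\[
wg^{-1}v=1,\qquad wv=0,\qquad wgv=\kappa.
\]
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:basic} there are an idempotent $e$ and maps $\alpha,\beta$ with $\beta(1-e)ge\alpha=1_E$. Put $v=e\alpha$ and $f=\beta(1-e)$, so that $fv=0$ and $fgv=1$. Then
\[
\begin{pmatrix}fg\\ f\end{pmatrix}\begin{pmatrix}v&gv\end{pmatrix}
=\begin{pmatrix}1&fg^2v\\0&1\end{pmatrix}
\]
is invertible.

(2) It suffices to find $v',w$ with $wv'=1$, $wgv'=0$ and $wg^2v'\in k^\times$, since $gv'$ and $w$ then satisfy (2). With $v$ as in (1), write
\[
P=vE\oplus gvE\oplus N,\qquad g^2v=vp+gvq+n,
\]
where $p,q\in\End(E)$ and $n\colon E\to N$. Let $w_1\colon P\to E$ and $\rho\colon P\to N$ be the first and third coordinate maps.

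Suppose that $n=0$ and that $p$ is a scalar. Then $p\neq0$, since otherwise $gv=vq$. So $v'=v$ and $w=w_1$ will do.

In all other cases there are $\alpha\colon E\to E$ and $\phi\colon P\to E$ with
\[
\phi v\alpha=0,\qquad \phi gv\alpha=0,\qquad \phi g^2v\alpha=1.
\]
If $n\neq0$, solve $\beta n\alpha=1$ and put $\phi=\beta\rho$. If $p$ is not a scalar, solve $\beta(1-e)pe\alpha_0=1$ with $e\in\End(E)$ idempotent, and put $\alpha=e\alpha_0$ and $\phi=\beta(1-e)w_1$. In both cases $\alpha'=\phi g^2v$ is a left inverse of $\alpha$. The maps
\[
v'=v\alpha,\qquad w=\alpha'w_1+(1-\alpha'p\alpha)\phi
\]
then satisfy $wv'=1$, $wgv'=0$ and $wg^2v'=1$.
\end{proof}

Call an automorphism of $E$ \textbf{elementary} if it has the form $\sm{1}{x}{0}{1}$ under some isomorphism $E\cong E^2$. Such an automorphism has pivots $(1_E,1_E)$, and its conjugates and its inverse are elementary. The next lemma uses a standard device for bounding commutator length in stable linear groups (cf.\ \cite{DV}). The value of the constant is unimportant.

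\begin{lemma}\label{lem:bounded}
Every $c\in\Aut(E)$ with $[c]=0$ is a product of $39$ elementary automorphisms.
\end{lemma}

\begin{proof}
At the cost of one elementary factor we may assume that $c$ is not a scalar. By Lemma \ref{lem:vectors}(1) there are $v,f$ with $fv=fcv=1$ and $cv\neq v$. The module $\ker f$ is non-zero and has class $0$, so it is isomorphic to $E$. By (G2), $c$ has pivots $(1_E,c')$ with $c'\in\Aut(E)$ and $[c']=0$. The two triangular factors are elementary. It remains to write $c''=c'\oplus1_E$ as a product of $36$ elementary automorphisms. Note that adding further summands $1_E$ does not change $c''$ up to isomorphism.

By the definition of $K_1$, and because every module is a summand of $E$, we have $c''=c_1\cdots c_s$ with each $c_i$ a commutator. The matrix $\Delta=\diag(c_1,\dots,c_s)$ is a single commutator. Let $\pi$ be the cyclic permutation matrix that sends summand $i+1$ to summand $i$. The weighted cyclic shifts $\Delta\pi$ and $\diag(c'',1,\dots,1)\pi$ have the same product of weights, so they are conjugate by a diagonal matrix $h$. Therefore
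\[
\diag(c'',1,\dots,1)=(h\Delta h^{-1})(h\pi h^{-1}\pi^{-1})
\]
is a product of two commutators in a group isomorphic to $\Aut(E)$.

Add one more summand $1_E$, and use the identities
\begin{gather*}
\diag(xyx^{-1}y^{-1},1)=\diag(x,x^{-1})\,\diag(y,y^{-1})\,\diag((yx)^{-1},yx),\\
\diag(x,x^{-1})=W(x)W(-1),\qquad W(x)=\sm{1}{x}{0}{1}\sm{1}{0}{-x^{-1}}{1}\sm{1}{x}{0}{1}.
\end{gather*}
This gives $2\cdot3\cdot6=36$ elementary factors.
\end{proof}

\subsection{Companion matrices}

Let $\varepsilon_i\colon E\to E^m$ be the inclusions. We call $H\in\Aut(E^m)$ a \textbf{companion matrix} if $H\varepsilon_i=\varepsilon_{i+1}$ for $i<m$. Moving the last column of $H$ to the front gives a triangular matrix with diagonal $(H_{1m},1,\dots,1)$. Hence
\[
c(H)=(-1)^{m-1}H_{1m}
\]
is invertible.

\begin{lemma}\label{lem:companion}
If $c(H)=a_1\cdots a_m$ with $a_i\in\Aut(E)$, then $H$ has pivots $(a_1,\dots,a_m)$. In particular $[c(H)]=[H]$.
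\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Put $a=a_1$ and $t=\sm{1}{a}{0}{1}\oplus1$. With respect to $E\oplus E\oplus E^{m-2}$ we have
\[
H=\begin{pmatrix}0&p&r\\1&q&s\\0&n&d\end{pmatrix},\qquad
tHt^{-1}=\begin{pmatrix}a&p+aq-a^2&r+as\\1&q-a&s\\0&n&d\end{pmatrix}.
\]
By (G2), $H$ has pivots $(a,H')$, where
\[
H'=\begin{pmatrix}-a^{-1}p&-a^{-1}r\\ n&d\end{pmatrix}.
\]
This is a companion matrix of size $m-1$ with $c(H')=a^{-1}c(H)=a_2\cdots a_m$. Now apply the induction hypothesis and (G1).
\end{proof}

From now on $m=39$. In the next proposition, the arbitrary automorphism induced on $N$ is absorbed into a companion matrix.

\begin{proposition}\label{prop:transfer}
Let $g\in\Aut(E^m\oplus N)$ with $[g]=0$, and let $v_1,\dots,v_m$ be the inclusions of the copies of $E$. Suppose that $gv_i=v_{i+1}$ for $i<m$ and that $gv_m=\mu v_1$ with $\mu\in k^\times$. Then $g$ has pivots $(1_E,\dots,1_E,1_N)$, with $2m$ copies of $1_E$.
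\end{proposition}

\begin{proof}
Let $\iota$ be the inclusion of $N$, and let $f_1,\dots,f_m,\rho$ be the coordinate maps. Replacing $\iota$ by $\iota-v_{m-1}f_mg\iota$ changes the complement of $E^m$ but not $f_m$, and it achieves $f_mg\iota=0$. With the coordinate maps of this new decomposition,
\[
f_mg=f_{m-1},\qquad \rho g=z\rho
\]
for some $z\in\End(N)$. Since $g$ restricts to an automorphism of $E^m$, the map $z$ is invertible.

Choose $\beta\colon N\to E$ and $\beta'\colon E\to N$ with $\beta'\beta=1_N$, and put
\[
\alpha=(1-z^{-1})\beta',\qquad \sigma=\iota-v_m\beta,\qquad \tau=\rho-\alpha f_{m-1}.
\]
Then $\tau\sigma=1_N$, and
\[
\tau g^{-1}\sigma=(z^{-1}\rho-\alpha f_m)(\iota-v_m\beta)=z^{-1}+\alpha\beta=1_N.
\]
Apply (G3) to the decomposition $\ker\tau\oplus\sigma N$. It shows that $g$ has pivots $(H,1_N)$, where $H$ is the compression of $g$ to $\ker\tau$ along $\sigma N$. In particular $[H]=0$.

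We compute $H$. The maps $v_i$ for $i\neq m-1$, together with $v'=v_{m-1}+\sigma\alpha$ in position $m-1$, identify $\ker\tau$ with $E^m$. The corresponding coordinate maps, which vanish on $\sigma N$, are
\[
f_1,\ \dots,\ f_{m-1},\ f_m+\beta\rho.
\]
Hence $H\varepsilon_i=\varepsilon_{i+1}$ for $i\leq m-2$, and the last coordinate of $H\varepsilon_{m-1}$ is
\[
(f_m+\beta\rho)gv'=(f_{m-1}+\beta z\rho)v'=1+\beta z\alpha=1+\beta(z-1)\beta'.
\]
This is invertible, with inverse $1+\beta(z^{-1}-1)\beta'$. So we may use $H\varepsilon_{m-1}$ in place of $\varepsilon_m$, and $H$ becomes a companion matrix.

We have $[c(H)]=0$, so by Lemma \ref{lem:bounded} the automorphism $c(H)$ is a product of $m$ elementary automorphisms. By Lemma \ref{lem:companion} these are pivots of $H$. Each of them has pivots $(1_E,1_E)$, and (G1) completes the proof.
\end{proof}

\subsection{The Gauss decomposition}

Fix an isomorphism
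\begin{equation}\label{eq:blocks}
R\cong E^{2m}\oplus R\oplus E^{2m+1},
\end{equation}
and regard the right-hand side as a sum of $4m+2$ blocks.

\begin{theorem}\label{thm:gauss}
Every non-scalar $g\in G(R)$ is conjugate in $R^\times$ to a product $LU$, where $L$ is lower and $U$ is upper unitriangular with respect to \eqref{eq:blocks}.
\end{theorem}

\begin{proof}
Take $v,w,\kappa$ from Lemma \ref{lem:vectors}(2). Identify $E$ with $E^m\oplus E$, and let $b=\pi\oplus1_E$, where $\pi$ permutes the $m$ summands cyclically. Since $m$ is odd, $\pi$ is an even permutation, and so $[b]=0$. Put
\[
y=\kappa^{-1}gv+vb\colon E\to R.
\]
Then $wy=1$ and $wg^{-1}y=b$. By (G3), applied to $R=\ker w\oplus yE$, the element $g$ has pivots $(g_1,b^{-1})$, where
\[
g_1=(1-yw)g|_{\ker w}.
\]
In particular $[g_1]=0$.

The map $v$ takes values in $\ker w$ and has the left inverse $\kappa^{-1}wg$. So $vE$ is a direct summand of $\ker w$. Moreover
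\[
g_1v=gv-\kappa y=-\kappa vb.
\]
After multiplying the inclusions of the $m$ cyclically permuted summands by powers of $-\kappa$, we see that $g_1$ satisfies the hypotheses of Proposition \ref{prop:transfer}, with a non-zero complement $N$. So does $b^{-1}$, with complement $E$, once the summands are renumbered.

By (G1), $g$ has pivots consisting of $2m$ copies of $1_E$, then $1_N$, then $2m+1$ copies of $1_E$. Finally $N\cong N\oplus E^{4m+1}\cong R$.
\end{proof}

\subsection{Passing to a single conjugacy class}

Call $D\in R^\times$ \textbf{separated} if it is block diagonal with respect to \eqref{eq:blocks} and its blocks are annihilated by pairwise coprime polynomials over $k$. In that case $D^{-1}$ is separated too.

\begin{lemma}\label{lem:separated}
If $D$ is separated, then every non-scalar $g\in G(R)$ is the product of an $R^\times$-conjugate of $D$ and an $R^\times$-conjugate of $D^{-1}$.
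\end{lemma}

\begin{proof}
By Theorem \ref{thm:gauss}, $g$ is conjugate to $(LD)(D^{-1}U)$. So it suffices to show that a block triangular matrix $X$ with separated diagonal is conjugate to its diagonal.

The product of the coprime polynomials annihilates $X$. By the Chinese remainder theorem there are orthogonal idempotents $e_i'$, which are polynomials in $X$ and whose diagonal parts are the block projections $e_i$. The matrix $s=\sum e_i'e_i$ is unitriangular and satisfies $e_i'=se_is^{-1}$. Thus $s^{-1}Xs$ commutes with every $e_i$, and it has the same diagonal as $X$.
\end{proof}

\begin{proposition}\label{prop:class}
There is a conjugacy class $C=C^{-1}$ of $G(R)$ whose square contains all non-scalar elements of $G(R)$. Its elements have finite order and are products of two involutions.
\end{proposition}

\begin{proof}
Choose distinct primes $\ell_1,\dots,\ell_{4m+1}$, all different from the characteristic of $k$. Let $s_i$ be the usual integer companion matrix of the cyclotomic polynomial $\Phi_{\ell_i}$, and let
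\[
t_i=\diag(s_i,s_i^{-1})=\sm{0}{s_i}{s_i^{-1}}{0}\sm{0}{1}{1}{0}
\]
act on $E^{2(\ell_i-1)}\cong E$. Let $D$ have the blocks $t_i$ on the copies of $E$ in \eqref{eq:blocks}, and the identity on the block $R$.

Then $D$ has finite order, lies in $G(R)$, and is a product of two involutions. In particular it is conjugate to $D^{-1}$ in $R^\times$. It is separated, because the $\Phi_{\ell_i}$ and $X-1$ are pairwise coprime over $k$. Its centralizer contains the automorphism group of the block $R$, which maps onto $K_1(R)$. Hence its $R^\times$-conjugacy class $C$ is a single conjugacy class of $G(R)$. Now apply Lemma \ref{lem:separated}.
\end{proof}

\section{Analysis of factorizations III: scalars}\label{sec:III}

We return to a unital purely infinite simple $C^*$-algebra $A$. If $xy$ is a scalar, then $(x,y)$ is never regular, so Section \ref{sec:I} does not apply. We use instead the following case of Kirchberg's existence theorem (see \cite[Theorem A]{Gab}).

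\begin{theorem}[Kirchberg]\label{thm:kirchberg}
Let $B$ be a separable unital nuclear $C^*$-algebra. Every element of $KK(B,\cO_\infty)$ that sends $[1_B]$ to $[1_{\cO_\infty}]$ is the class of a unital $*$-homomorphism.
\end{theorem}

\begin{proposition}\label{prop:scalars}
Every $\lambda\in\T$ is a commutator in $\U_0(A)$ and a product of four symmetries. If $\lambda^4\neq1$, it is not a product of three symmetries.
\end{proposition}

\begin{proof}
Let the two generators of $\Gamma=\Z/2*\Z/2$ act on $\T$ by the reflections $z\mapsto\bar z$ and $z\mapsto\lambda\bar z$, and put $B=C(\T)\rtimes\Gamma$. This algebra contains the coordinate function $a$ and symmetries $j_1,j_2$ with
\[
j_1aj_1=a^*,\qquad j_2aj_2=\lambda a^*.
\]
With $b=j_2j_1$ we get
\begin{equation}\label{eq:scalar}
\lambda=a\cdot j_2aj_2=aba^*b^*.
\end{equation}
Moreover $a=(aj_1)j_1$ is a product of two symmetries. So \eqref{eq:scalar} also expresses $\lambda$ as a product of four symmetries in $B$.

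The algebra $\cO_\infty$ embeds unitally in $A$ and has connected unitary group. It therefore suffices to find a unital $*$-homomorphism $B\to\cO_\infty$. Since $\Gamma$ is amenable, $B$ is nuclear and satisfies the universal coefficient theorem \cite{Tu}. Also $K_0(\cO_\infty)=\Z[1]$. By Theorem \ref{thm:kirchberg}, we only need a homomorphism $K_0(B)\to\Z$ that sends $[1]$ to $1$.

Let $B_i=C(\T)\rtimes\langle j_i\rangle$. Pimsner's exact sequence for groups acting on trees \cite{Pim} gives
\[
K_0(C(\T))\to K_0(B_1)\oplus K_0(B_2)\to K_0(B)\to K_1(C(\T))=\Z,
\]
where the first map sends the generator $[1]$ to $([1],-[1])$. Each reflection has a fixed point, so each $B_i$ has a character $\chi_i$. The map $\chi_{1*}+\chi_{2*}$ kills $([1],-[1])$. It therefore descends to the image $S$ of the second map, where it sends $[1_B]$ to $1$. Since $K_0(B)/S$ embeds in $\Z$, it is free, and the map extends to $K_0(B)$.

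The last assertion is an observation of Halmos and Kakutani \cite{HK}. If $\lambda=s_1s_2s_3$, then $(s_1s_2)^2=\lambda^2$. Conjugation by $s_1$ inverts the left-hand side, so $\lambda^4=1$.
\end{proof}

\section{The case of other words}\label{sec:words}

For a word $w$ in a free group and a group $G$, let $w(G)$ be the set of values of $w$ in $G$.

\begin{theorem}
Let $w_1,w_2$ be non-trivial words. Let $G$ be either $\U_0(A)$, for a unital purely infinite simple $C^*$-algebra $A$, or $G(R)$, for a purely infinite simple ring $R$. Then $w_1(G)w_2(G)$ contains every non-scalar element of $G$.
\end{theorem}

\begin{proof}
Suppose that $G=\U_0(A)$. By Choi \cite{Cho}, the reduced $C^*$-algebra of $\Z/2*\Z/3$ embeds unitally in $\cO_2$. Hence so does that of every finitely generated free group. In turn, $\cO_2$ embeds unitally in $qAq$ for a non-zero projection $q$ of $K_0$-class $0$, and its unitary group is connected. A non-trivial element of a free group has spectrum $\T$ in the regular representation. Adding $1-q$ to the images of the generators, we obtain $v_i\in w_i(G)$ with spectrum $\T$. Theorem \ref{thm:unitary}(1) finishes this case.

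Suppose now that $G=G(R)$. Let $k_0$ be the prime field of $k$, and let $K$ be its algebraic closure. By Borel \cite{Bor}, the values of a non-trivial word on $\SL_2(K)$ contain a dense Zariski open set. So the set of $t$ with $t\in w_1(\SL_2(K))$ and $t^{-1}\in w_2(\SL_2(K))$ realizes all but finitely many traces. Choose $t_1,\dots,t_{4m+1}$ in this set so that no $t_i$ has eigenvalue $1$, and no eigenvalue of $t_i$ is conjugate over $k_0$ to one of $t_j$ for $i\neq j$.

All the matrices involved lie in $\SL_2(F)$ for some finite extension $F/k_0$, of degree $d$ say. This group acts on $E^{2d}\cong E$ through $\GL_{2d}(k_0)$. It acts with trivial $K_1$-classes, since it is generated by unitriangular matrices. Let $D$ have the blocks $t_i$ on the copies of $E$ in \eqref{eq:blocks}, and the identity on the block $R$. Then $D$ is separated, $D\in w_1(G)$ and $D^{-1}\in w_2(G)$. The sets $w_i(G)$ are invariant under conjugation by $R^\times$, so Lemma \ref{lem:separated} completes the proof.
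\end{proof}

\end{document}
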